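# A short proof of SINR percolation for Cox point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tóbiás proved that the signal-to-interference-plus-noise ratio (SINR) graph of a Cox process has a subcritical and a supercritical phase, under stabilization and connectivity assumptions on the intensity measure. We give a short, self-contained proof of the full theorem. One elementary inequality for moving averages controls stabilization, connectivity and interference at the same time. In a separate final section we remove the theorem's exponential moment hypothesis, and cover Poisson–Voronoi tessellations with path loss of unbounded support.

## 1. Introduction

### The model

Let $d\ge2$. Write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the maximum norm, $Q_s(x)=x+[-s/2,s/2]^d$ and $Q_s=Q_s(0)$. Let $\Lambda$ be a stationary random measure on $\mathbb R^d$ with $\mathbb E\Lambda(Q_1)=1$, and let $\Lambda_B$ be its restriction to $B$. Given $\Lambda$, let $X$ be a Poisson process with intensity $\lambda\Lambda$.

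Fix $N_0,\tau>0$ and a continuous non-increasing function $\ell:[0,\infty)\to[0,1]$ with
$$\ell(0)>\tau N_0,\qquad \int_{\mathbb R^d}\ell(|x|)\,dx<\infty.$$
This includes every path-loss function allowed in [T]. In the *SINR graph* with parameter $\gamma>0$, two points $x,x'\in X$ are adjacent if
$$\ell(|x-x'|)>\tau\Big(N_0+\gamma\sum_{u\in X\setminus\{x,x'\}}\ell(|u-x|)\Big)$$
and the same holds with $x$ and $x'$ exchanged.

A graph *percolates* if it has an infinite component. Let $\gamma^*(\lambda)$ be the supremum of those $\gamma$ for which the SINR graph percolates with positive probability, with $\sup\emptyset=0$. Put
$$\lambda_{N_0,\tau}=\inf\{\lambda>0:\ \gamma^*(\lambda')>0\text{ for all }\lambda'\ge\lambda\}.$$
Let $r_B=\inf\{s:\ell(s)\le\tau N_0\}$. The *Gilbert graph* joins points of $X$ at distance less than $r_B$. Let $\lambda_c(r_B)$ be the infimum of those $\lambda$ for which it percolates with positive probability.

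The following notions come from [HJC], and we state them as in [T]. The measure $\Lambda$ is *$b$-dependent* if $\Lambda_B$ and $\Lambda_{B'}$ are independent whenever $\operatorname{dist}(B,B')>b$. It is *stabilizing* if there is a $\Lambda$-measurable field $(R_x)_{x\in\mathbb R^d}$, jointly stationary with $\Lambda$, such that the following hold for $R(Q)=\sup_{x\in Q\cap\mathbb Q^d}R_x$.

- **(S1)** $p_s:=\mathbb P(R(Q_s)\ge s)\to0$ as $s\to\infty$.
- **(S2)** For $s\ge1$ and bounded measurable $f\ge0$, the variables $f(\Lambda_{Q_s(x)})\mathbf 1\{R(Q_s(x))<s\}$ are independent as $x$ runs through any finite set with mutual distances greater than $3s$.

A stabilizing $\Lambda$ is *asymptotically essentially connected* if, for all large $s$, the cube $Q_s(x)$ has the following two properties whenever $R(Q_{2s}(x))<s/2$. (The definition is made at $x=0$. By stationarity it holds almost surely at all $x\in\mathbb Z^d$.)

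- **(C1)** $\operatorname{supp}\Lambda_{Q_s(x)}$ has a connected component of diameter at least $s/3$.
- **(C2)** Any two components of $\operatorname{supp}\Lambda_{Q_s(x)}$ of diameter at least $s/9$ lie in one component of $\operatorname{supp}\Lambda_{Q_{2s}(x)}$.

**Theorem 1** (Tóbiás [T, Theorem 2.4]).

1. *We have $\lambda_{N_0,\tau}\ge\lambda_c(r_B)$. If $\Lambda$ is stabilizing, then $\lambda_{N_0,\tau}>0$.*
2. *If $\Lambda$ is asymptotically essentially connected, then $\lambda_{N_0,\tau}<\infty$ in each of the following cases:*
   - **(a)** *$\ell$ has compact support;*
   - **(b)** *$\Lambda$ is $b$-dependent and $\mathbb E e^{\alpha\Lambda(Q_1)}<\infty$ for some $\alpha>0$.*

### Previous work

Dousse, Franceschetti, Macris, Meester and Thiran [DFMMT] proved SINR percolation for the planar Poisson process. Błaszczyszyn and Yogeshwaran [BY] extended their argument to sub-Poisson processes. Hirsch, Jahnel and Cali [HJC] proved the phase transition for the Gilbert graph of a Cox process. Jahnel and Tóbiás [JT] extended the supercritical part of Theorem 1 to random signal powers. They build on the method of [T], and keep both hypotheses of (b) when $\ell$ has unbounded support.

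The simplest earlier proof of Theorem 1 that I know is the original one [T, Section 3.1]. It imports the subcritical phase and a connectivity estimate from [HJC], and then uses four propositions and two lemmas. The interference is split into a near part and a far part. The near part is treated with the Liggett–Schonmann–Stacey domination theorem. The far part is treated with the Laplace functional, a decomposition of space into annuli, and two forms of Hölder's inequality. The three resulting estimates are then recombined.

### What is new

Our proof of Theorem 1, in Section 2, gives each cell of a grid one penalty $\xi_y$, which records both local defects and the number of points. A site is good if a weighted sum of the penalties is less than 1. This one condition gives stabilization, connectivity and bounded interference.

Lemma 3 reduces the required Peierls estimate to the bound $\mathbb E e^{\theta\xi_0}\le2$ for a *single cell*. The constant $\theta$ does not depend on the grid size or on $\lambda$, so that bound follows by dominated convergence. There is no splitting of the interference, no domination theorem and no recombination. The same lemma gives the subcritical phase. We use no result of [T] or [HJC], and the only fact quoted from percolation theory is planar duality.

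Three ingredients are borrowed. Shifting $\ell$ and applying an exponential Markov inequality along a circuit come from [DFMMT]. The use of (C1) and (C2) at two scales comes from [HJC]. Splitting a dependent sum into independent sums by convexity goes back to Hoeffding [H].

Section 3 is not needed for Theorem 1. It uses a different short argument to prove the following extension, which to my knowledge is new.

**Theorem 2.** *If $\Lambda$ is asymptotically essentially connected, then $\lambda_{N_0,\tau}<\infty$ also in each of the following cases:*

- **(b′)** *$\Lambda$ is $b$-dependent;*
- **(c)** $\sum_{j\ge0}p_{2^j}<\infty$.

The edge-length measure of the Poisson–Voronoi tessellation is asymptotically essentially connected, with $p_s$ decaying exponentially [HJC, Section 3.1]. So (c) settles the Voronoi case of the open question in [T, Section 2.3.1] about path loss of unbounded support.

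### Lattice conventions

We identify $\mathbb Z^2$ with a coordinate plane of $\mathbb Z^d$. A *$*$-path* or *$*$-circuit* is self-avoiding and has steps of maximum norm 1. *Planar duality* is the following fact [K, Chapter 2]: if $0\in G\subset\mathbb Z^2$ and the nearest-neighbour component of $0$ in $G$ is finite, then a $*$-circuit in $\mathbb Z^2\setminus G$ surrounds $0$.

## 2. Proof of Theorem 1

### 2.1 An inequality for moving averages

Call a random field $\xi$ on $\mathbb Z^d$ *$\kappa$-split* if $\xi=\xi^1+\dots+\xi^\kappa$, where each $(\xi^i_y)_{y\in\mathbb Z^d}$ is a family of independent non-negative variables. The $\kappa$ families may depend on one another arbitrarily. Write $(g*\xi)(z)=\sum_y g(z-y)\xi_y$.

**Lemma 3.** *Let $g:\mathbb Z^d\to[0,\infty)$ have sum $A\in(0,\infty)$, and let $t>0$. If $\xi$ is $\kappa$-split and $\mathbb E e^{t\kappa A\xi_y}\le2$ for all $y$, then for every finite $S\subset\mathbb Z^d$,*
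$$\mathbb P(g*\xi\ge1\text{ on }S)\le(2e^{-t})^{|S|}.$$

*Proof.* Put $w_y=A^{-1}\sum_{z\in S}g(z-y)$. Then $0\le w_y\le1$ and $\sum_yw_y=|S|$, and the event implies $A\sum_yw_y\xi_y\ge|S|$. By convexity of the exponential and independence, followed by Jensen's inequality for the concave maps $u\mapsto u^{w_y}$,
$$\mathbb E\,e^{tA\sum_yw_y\xi_y}\ \le\ \frac1\kappa\sum_{i=1}^\kappa\prod_y\mathbb E\Big[\big(e^{t\kappa A\xi^i_y}\big)^{w_y}\Big]\ \le\ \prod_y2^{w_y}=2^{|S|}.$$
The infinite product is justified by monotone convergence. Now apply Markov's inequality. ∎

### 2.2 Cells

For an integer $n\ge1$ and $y\in\mathbb Z^d$, define the *cell* $C_y=Q_n(ny)$, and let $Z_y$ be the number of points of $X$ in it. Suppose that $\Lambda$ is stabilizing, and let $\mathcal P$ be any measurable property. Then

$$D_y=1-\mathbf 1\{R(C_y)<n\text{ and }(\Lambda_{C_y},X\cap C_y)\text{ has }\mathcal P\}\quad\text{is a }4^d\text{-split field.}\tag{1}$$

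Indeed, let $y$ run through one coset of $4\mathbb Z^d$. Given $\Lambda$, the events $\{D_y=0\}$ are independent, with probabilities of the form $f(\Lambda_{C_y})\mathbf 1\{R(C_y)<n\}$. By (S2), these events are also independent unconditionally. So the restrictions of $D$ to the $4^d$ cosets, extended by zero, form a splitting.

In the same way, $Z$ is $4^d$-split if $\Lambda$ is $b$-dependent and $n>b$.

### 2.3 The supercritical phase

Fix $r\in(0,r_B)$, so that $\ell(r)>\tau N_0$. We choose $n$, $\lambda$ and a threshold $M$ in Step 3. Throughout, $n$ is large enough for the definition of asymptotic essential connectedness to apply, and $n>b$ in case (b).

**Step 1: good sites.** Call $C_y$ *covered* if every point of $\operatorname{supp}\Lambda_{C_y}$ is at distance less than $r/2$ from $X\cap C_y$. Let $D_y=0$ if
$$R(C_y)<n,\qquad C_y\text{ is covered},\qquad Z_y\le M,$$
and let $D_y=1$ otherwise. Put
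$$h(y)=\ell\big((\|y\|-7)_+\big)/\ell(0),\qquad y\in\mathbb Z^d.$$
This function is summable, because $\ell$ is monotone and $\ell(|\cdot|)$ is integrable. Define
$$\text{in case (a):}\quad g=\mathbf 1_{\{h>0\}},\ \ \xi=D;\qquad\qquad\text{in case (b):}\quad g=h,\ \ \xi=D+Z/M.$$
In both cases $\xi$ is $\kappa$-split with $\kappa=2\cdot4^d$, and $A=\sum_yg(y)\in[1,\infty)$. Neither $\kappa$ nor $A$ depends on $n$, $\lambda$ or $M$.

Call $z$ *good* if $(g*\xi)(z)<1$, and *bad* otherwise. If $z$ is good, then $D_y=0$ whenever $g(z-y)=1$. In particular, $D_y=0$ for the $13^d$ cells that make up $Q_{13n}(nz)$.

Moreover, $(h*Z)(z)\le AM$ at a good site. In case (a) this holds because each of the $A$ contributing cells has $Z_y\le M$, and in case (b) it is immediate. If $x\in Q_{13n}(nz)$ and $u\in C_y$, then $|u-x|\ge(\|y-z\|-7)_+$. Hence, for good $z$,
$$I(x):=\sum_{u\in X}\ell(|u-x|)\le(h*Z)(z)\le AM\qquad\text{for all }x\in Q_{13n}(nz).\tag{2}$$

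**Step 2: an infinite good path makes the SINR graph percolate.** Let $z_0,z_1,\dots$ be an infinite self-avoiding nearest-neighbour path of good sites. Since $R(Q_{12n}(nz_i))<n$, the cube $Q_{2n}(nz_i)$ satisfies (C1) and the cube $Q_{6n}(nz_i)$ satisfies (C2).

By (C1), there is a connected set $K_i\subset\operatorname{supp}\Lambda_{Q_{2n}(nz_i)}$ of diameter at least $2n/3=6n/9$. Both $K_i$ and $K_{i+1}$ lie in $\operatorname{supp}\Lambda_{Q_{6n}(nz_i)}$. By (C2), they lie in one connected set $\Gamma_i\subset\operatorname{supp}\Lambda_{Q_{12n}(nz_i)}$. Thus $\Gamma=\bigcup_i\Gamma_i$ is connected and unbounded.

The cells in each $Q_{13n}(nz_i)$ are covered. So, by (2), $\Gamma$ is covered by open balls of radius $r/2$ centred at points $x\in X$ with $I(x)\le AM$. The balls that meet $\Gamma$ have an infinite, connected intersection graph. Choose $\gamma>0$ with
$$\ell(r)>\tau(N_0+\gamma AM).$$
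Then the centres of any two of these balls that intersect are adjacent in the SINR graph, which therefore percolates.

**Step 3: there is an infinite good path with positive probability.** First, for fixed $n$,
$$\mathbb P(C_0\text{ is not covered})\to0\qquad\text{as }\lambda\to\infty.\tag{3}$$
Indeed, given $\Lambda$, cover the compact set $\operatorname{supp}\Lambda_{C_0}$ by finitely many open balls of radius $r/4$ centred in it. Each has positive $\Lambda_{C_0}$-mass, so all of them meet $X\cap C_0$ with conditional probability tending to 1.

Put $\theta=5\kappa A$. By dominated convergence,
$$\lim_{M\to\infty}\mathbb E e^{\theta\xi_0}\le1+e^\theta\big(p_n+\mathbb P(C_0\text{ is not covered})\big).$$
In case (b), the domination comes from
$$\mathbb E e^{sZ_0}=\mathbb E e^{\lambda(e^s-1)\Lambda(Q_n)}\le\mathbb E e^{\lambda(e^s-1)n^d\Lambda(Q_1)}<\infty\qquad\text{for small }s>0,$$
where we used convexity and stationarity. By (S1), we can fix $n$ with $e^\theta p_n<1$. By (3), for every sufficiently large $\lambda$ there is then an $M$ with $\mathbb E e^{\theta\xi_0}\le2$.

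Lemma 3 with $t=5$ now shows that any $k$ given sites are all bad with probability at most $(2e^{-5})^k\le32^{-k}$. If no infinite good path in $\mathbb Z^2$ starts at $0$, then by planar duality $0$ is bad or is surrounded by a bad $*$-circuit. Counting $\{0\}$ as a circuit, there are at most $k8^k$ possible circuits with $k$ sites. So this event has probability at most
$$\sum_{k\ge1}k\,8^k\,32^{-k}=\frac49<1.$$
By Step 2, $\gamma^*(\lambda)>0$ for every sufficiently large $\lambda$. This proves part 2.

### 2.4 The subcritical phase

Every SINR edge is shorter than $r_B$, so $\lambda_{N_0,\tau}\ge\lambda_c(r_B)$.

Let $\Lambda$ be stabilizing, take $n\ge r_B$, and put $\xi_y=1-\mathbf 1\{R(C_y)<n,\ Z_y=0\}$. This field is $4^d$-split by (1), and $\mathbb P(\xi_y=1)\le p_n+\lambda n^d$. Take $n$ large and then $\lambda$ sufficiently small. Lemma 3 then applies with $g=\mathbf 1_{\{0\}}$ and $2e^{-t}=4^{-d}$.

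Hence a given site starts a $*$-path of $k$ sites on which $\xi=1$ with probability at most $(3/4)^{dk}$. Almost surely there is no infinite such path. An infinite component of the Gilbert graph would produce one, because $n\ge r_B$. So $\lambda_c(r_B)>0$, and Theorem 1 is proved. ∎

## 3. A complement: first moments suffice

To prove Theorem 2, we keep Step 2 and replace the Peierls estimate by a recursion over scales. The geometry of the recursion is standard; compare Gouéré [G]. So is raising the level slightly at each scale; compare [RS]. The additional idea is to integrate the recursion over the level, so that only expectations enter.

Put $L_k=32^{k+1}$, $H=2^{17}$ and $B(x,s)=\{z\in\mathbb Z^2:\|z-x\|\le s\}$.

**Lemma 4.** *Let $0=V_{-1}\le V_0\le V_1\le\cdots$ be stationary real-valued random fields on $\mathbb Z^2$ with limit $V$, and put $\Delta_k=\max_{B(0,3L_k)}(V_k-V_{k-1})$. Let $\delta_k\ge0$ be such that*
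$$\mathbb P(F\cap F')\le\mathbb P(F)^2+\delta_k$$
*whenever the event $F$ is determined by $V_k$ on a box $B(x,2L_k)$, and $F'$ is its translate by a lattice vector of maximum norm at least $L_{k+1}$. If*
$$\eta:=\sum_{k\ge0}(\mathbb E\Delta_k+H\delta_k)\le\frac1{8H},$$
*then with positive probability $0$ lies in an infinite nearest-neighbour component of $\{V<2\}$.*

*Proof.* Define
$$T_k(x)=\max_\pi\,\min_{z\in\pi}\,(V_k(z)\wedge1),$$
where $\pi$ runs over the $*$-paths in $B(x,2L_k)$ from $B(x,L_k)$ to $\{z:\|z-x\|=2L_k\}$. Write $T_k=T_k(0)$ and $q_k(t)=\mathbb P(T_k>t)$.

A path in the definition of $T_{k+1}$ visits $B(x,L_k)$ and $B(x',L_k)$ for some $x,x'\in L_k\mathbb Z^2$ with $\|x\|=L_{k+1}$ and $\|x'\|=2L_{k+1}$. It therefore contains admissible paths for both $T_k(x)$ and $T_k(x')$. There are $256\cdot512=H$ such pairs $(x,x')$. Let $Y_k\le1$ be the maximum of $T_k(x)\wedge T_k(x')$ over these pairs. Then
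$$T_{k+1}\le Y_k+\Delta_{k+1},\qquad\mathbb P(Y_k>t)\le H\big(q_k(t)^2+\delta_k\big).\tag{4}$$

Starting from $m_0=0$, define
$$\varepsilon_k=\mathbb E(T_k-m_k)_+=\int_{m_k}^\infty q_k(t)\,dt,\qquad m_{k+1}=m_k+2H\varepsilon_k.$$
By Markov's inequality, $q_k(t)\le1/(2H)$ for $t\ge m_{k+1}$. Integrating (4) gives
$$\varepsilon_{k+1}\le\mathbb E(Y_k-m_{k+1})_++\mathbb E\Delta_{k+1}\le\tfrac12\varepsilon_k+H\delta_k+\mathbb E\Delta_{k+1}.$$
Since $\varepsilon_0\le\mathbb E\Delta_0$, it follows that $\sum_k\varepsilon_k\le2\eta$. Hence $m_k\le4H\eta\le\frac12$ for all $k$, and
$$\sum_k\mathbb P(T_k=1)\le2\sum_k\varepsilon_k\le4\eta.$$

The set $W_k=L_k\mathbb Z^2\cap B(0,3L_{k+1})$ has $193^2<H$ points. So with probability at least $1-\eta-4H\eta>0$,
$$\sum_k\Delta_k<1\qquad\text{and}\qquad T_k(x)<1\ \text{ for all }k\ge0,\ x\in W_k.$$
On this event, $V<1$ on $B(0,3L_0)$, and $V<V_k+1$ on $B(0,3L_{k+1})$.

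Suppose that on this event a $*$-circuit in $\{V\ge2\}$ surrounds $0$. Let $z$ be a site of largest norm on it. Then $3L_k<\|z\|\le3L_{k+1}$ for some $k\ge0$, so $V_k>1$ on the circuit. Choose $x\in W_k$ with $z\in B(x,L_k)$. Since the circuit surrounds $0$, it contains a site $z'$ with $\|z'-z\|\ge\|z\|>3L_k$, and so it leaves $B(x,2L_k)$. Thus $T_k(x)=1$, a contradiction. Planar duality finishes the proof. ∎

*Proof of Theorem 2.* Keep the notation of Section 2. Let $n$ be a large power of 2, with $n>b$ in case (b′). For $z\in\mathbb Z^2$, let $G_z$ be the event that $Q_{2n}(nz)$ satisfies (C1), $Q_{6n}(nz)$ satisfies (C2), and all cells in $Q_{13n}(nz)$ are covered. This event is determined by $\Lambda$ and $X$ in $Q_{13n}(nz)$. By asymptotic essential connectedness and (3),
$$\limsup_{\lambda\to\infty}\mathbb P(G_0^c)\le13^dp_n.\tag{5}$$

We apply Lemma 4 to
$$V_k(z)=2\cdot\mathbf 1_{G_z^c}+\frac1M\sum_{y\in\mathbb Z^d:\ \|y-z\|\le L_k}h(z-y)Z_y,\qquad k\ge0.$$
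If $V(z)<2$, then $G_z$ holds and $I\le2M$ on $Q_{13n}(nz)$. These are the only properties of good sites used in Step 2, with $2M$ in place of $AM$. So it suffices to make $\eta$ small.

Since $\mathbb EZ_y=\lambda n^d$, and $h(y)\le\ell(L_{k-1}/2)/\ell(0)$ for $\|y\|>L_{k-1}$ and $k\ge1$, we have
$$\sum_k\mathbb E\Delta_k\le2(7L_0)^2\,\mathbb P(G_0^c)+\frac{\lambda n^d}M\Big((9L_0)^d+\sum_{k\ge1}(9L_k)^d\,\frac{\ell(L_{k-1}/2)}{\ell(0)}\Big).\tag{6}$$
The series converges, because monotonicity and integrability give $\sum_j2^{jd}\ell(2^j)<\infty$.

Next, let $F,F'$ be as in Lemma 4, and put $s=8nL_k$. These events are determined by $\Lambda$ and $X$ in two cubes $Q,Q'$ of side $s$ whose centres are at least $4s$ apart. Given $\Lambda$, they are independent, with probabilities $f(\Lambda_Q)$ and $f(\Lambda_{Q'})$. One function $f$ serves for both, since the cubes are disjoint and the events are translates.

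In case (b′) we can therefore take $\delta_k=0$. In case (c), inserting the indicators of $\{R(Q)<s\}$ and $\{R(Q')<s\}$ changes $\mathbb E[f(\Lambda_Q)f(\Lambda_{Q'})]$ by at most $2p_s$. So by (S2) we can take $\delta_k=2p_{8nL_k}$. The numbers $8nL_k$ are distinct powers of 2. Hence in both cases $\sum_k\delta_k\to0$ as $n\to\infty$, uniformly in $\lambda$ and $M$.

Fix $n$ large. By (5) and (6), for every sufficiently large $\lambda$ there is an $M$ with $\eta\le1/(8H)$. Lemma 4 and Step 2 then give $\gamma^*(\lambda)>0$. ∎
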